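\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\ex}{ex}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Codegree Tur\'an density of small cliques]
{Codegree Tur\'an density of cliques of order five exceeds two thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $3$-uniform hypergraphs on $n$ vertices that have minimum codegree
$(27/40-o(1))n$ and no clique on five vertices. Thus the lower bound $2/3$ of
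Falgas-Ravry and of Lo and Markstr\"om is not sharp. More generally, their bound
$(t-3)/(t-2)$ for cliques of order $t$ is not sharp for any $t\ge5$, with the
possible exception of $t=6$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns Tur\'an's problem under a minimum codegree condition. All
hypergraphs are $3$-uniform. The \emph{codegree} $d_H(u,v)$ of two vertices of a
hypergraph $H$ is the number of edges containing both of them, and $\delta_2(H)$
denotes the least codegree in $H$. For a hypergraph $F$ let $\ex_2(n,F)$ be the
maximum of $\delta_2(H)$ over all $F$-free hypergraphs $H$ on $n$ vertices. Mubayi
and Zhao~\cite{MZ} proved that the limit
\begin{equation}\label{eq:gamma}
  \gamma(F)=\lim_{n\to\infty}\frac{\ex_2(n,F)}{n}
\end{equation}
exists. It is called the \emph{codegree Tur\'an density} of $F$.

This density is not known for any clique $K_t^{(3)}$ with $t\ge4$. Czygrinow and
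Nagle~\cite{CN} showed $\gamma(K_4^{(3)})\ge1/2$ and conjectured that equality holds.
The underlying construction goes back to R\"odl~\cite{Rodl}, and it was recently shown
to be optimal among uniformly dense hypergraphs~\cite{Bucic,KKLLSW}.
Falgas-Ravry~\cite{FR} and Lo and Markstr\"om~\cite{LM} extended the lower bound to
all cliques. The upper bounds in the following summary were obtained with flag
algebras by Balogh, Clemen, and Lidick\'y~\cite[Table~1]{BCL}.

\begin{thm}\label{thm:known}
Every integer $t\ge4$ satisfies
\begin{equation}\label{eq:known}
  \gamma(K_t^{(3)})\ge\frac{t-3}{t-2}\,.
\end{equation}
Furthermore, $\gamma(K_4^{(3)})\le0.529$, $\gamma(K_5^{(3)})\le0.74$, and
$\gamma(K_6^{(3)})\le0.838$. \qed
\end{thm}

Falgas-Ravry~\cite{FR} left open whether~\eqref{eq:known} is sharp, and he found a
second family of examples, built from Steiner triple systems, that attains the same
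bound. For large $t$ the answer is negative, since Lo and Zhao~\cite{LZ} proved
$1-\gamma(K_t^{(3)})=\Theta(t^{-2}\log t)$. A construction of
Sidorenko~\cite{Sid} gives $\gamma(K_9^{(3)})\ge8/9$, and from this it is easy to
improve on~\eqref{eq:known} for all $t\ge9$ (see Section~\ref{sec:systems}). For
$4\le t\le8$, however, we are not aware of any earlier lower bound exceeding
\eqref{eq:known}. We answer the question for three of these five orders, among them
the first one beyond the tetrahedron.

\begin{thm}[Main result]\label{thm:main}
The cliques of orders five, seven, and eight satisfy
\[
  \gamma(K_5^{(3)})\ge\frac{27}{40}>\frac23\,,\qquad
  \gamma(K_7^{(3)})\ge\frac{561}{700}>\frac45\,,\qquad
  \gamma(K_8^{(3)})\ge0.8346>\frac56\,.
\]
\end{thm}

\begin{cor}\label{cor:main}
Inequality~\eqref{eq:known} is strict for every $t\ge5$ with $t\ne6$.
\end{cor}

We do not determine any of these densities exactly, and the cases $t=4$ and $t=6$
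remain open.

Our construction for $t=5$ is related to an idea of Berger, Piga, Reiher, R\"odl, and
Schacht~\cite{BPRRS}, who solved the Tur\'an problem for $K_5^{(3)}$ in hypergraphs
with quasirandom links. They reduce that problem to the case in which the pairs of
vertices are coloured red and blue and no edge is a monochromatic triangle. In this
case a clique on five vertices can only sit on a \emph{pentagon}, by which we mean
five vertices on which both colours form a $5$-cycle. In~\cite{BPRRS} this observation
shows where to look for a clique. It can also be read in the opposite direction. If a colouring
has no pentagon, then its non-monochromatic triangles form a $K_5^{(3)}$-free
hypergraph, and it remains to find such a colouring in which every pair lies in few
monochromatic triangles.

\begin{exmp}\label{ex:five}
Let $V_1$, $V_2$, $V_3$ be disjoint sets of size $3k$ and let $Z$ be a further set
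of size $k$. Colour the pairs inside each of these four sets red and the pairs between
distinct sets $V_i$, $V_j$ blue. Each remaining pair has exactly one vertex in $Z$
and is coloured red or blue by an independent fair coin. Let $H$ be the hypergraph
whose edges are the non-monochromatic triangles.
\end{exmp}

Without the set $Z$ we would get the example from~\cite{FR} that comes from the
Steiner triple system on three points and has codegree density $2/3$. Every pair
of that example forms an edge with about three quarters of $Z$, which is the source
of the gain. We shall see that the random pairs create no pentagon.

In Section~\ref{sec:systems} we pass to complements, split Theorem~\ref{thm:main}
into three propositions, and deduce Corollary~\ref{cor:main}.
Section~\ref{sec:prelim} provides three short lemmata. The propositions are then
proved in Sections~\ref{sec:five}\,--\,\ref{sec:eight}. Each proof starts from a
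deterministic construction that matches~\eqref{eq:known} and improves it by a random
bicolouring of pairs.

\section{Tur\'an systems and bicolourings}\label{sec:systems}

Our hypergraphs are dense and it is easier to describe the triples they miss.

\begin{dfn}
A hypergraph $G$ is a \emph{$t$-system} if every set of $t$ vertices contains an edge
of $G$. We write $\Delta_2(G)$ for the largest codegree in $G$ and set
$\tau(t)=1-\gamma(K_t^{(3)})$.
\end{dfn}

An $n$-vertex hypergraph $H$ is $K_t^{(3)}$-free if and only if its complement $G$
is a $t$-system, and we have $\delta_2(H)+\Delta_2(G)=n-2$. Hence~\eqref{eq:gamma}
gives
\begin{equation}\label{eq:tau}
  \tau(t)=\lim_{n\to\infty}\frac1n
  \min\{\Delta_2(G)\colon G\text{ is a $t$-system on $n$ vertices}\}\,.
\end{equation}
As the limit exists, an upper bound on $\tau(t)$ requires constructions only for
infinitely many~$n$.

By a \emph{bicolouring} of a set $V$ we mean a colouring of the pairs of $V$ with red
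and blue. The bicolouring in Example~\ref{ex:five} is of the following kind.

\begin{dfn}\label{dfn:unipolar}
A bicolouring of $V$ is \emph{unipolar} with \emph{centre} $Z$ and \emph{classes}
$V_1,\dots,V_m$ if these $m+1$ sets partition $V$, all pairs inside any one of them
are red, and all pairs between two distinct classes are blue.
\end{dfn}

No condition is imposed on the pairs between the centre and the classes. The red
graphs of such bicolourings, together with their complements, are the generalised
split graphs studied by Pr\"omel and Steger~\cite{PS}. It is well known that they
have no induced $5$-cycle. Unipolar bicolourings lead to the first two bounds in
Theorem~\ref{thm:main}.

\begin{prop}\label{prop:five}
We have $\tau(5)\le13/40$.
\end{prop}

\begin{prop}\label{prop:seven}
We have $\tau(7)\le139/700$.
\end{prop}

For the third bound we use a bicolouring in which red pairs are rare.

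\begin{prop}\label{prop:eight}
We have $\tau(8)\le0.1654$.
\end{prop}

These three propositions together are equivalent to Theorem~\ref{thm:main}. The
larger cliques can be handled by combining known constructions.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In view of Theorem~\ref{thm:main} it suffices to show $\tau(t)\le1/(t-1)$ for all
$t\ge9$. Following Sidorenko~\cite{Sid}, label $9k$ vertices with the elements of
$\FF_3^2$, using every label $k$ times, and let $G_9$ consist of the triples whose
labels sum to zero. Then $\Delta_2(G_9)\le k$. A set spanning no edge uses each label
at most twice. It also uses at most four labels, because any five points of the affine
plane $\FF_3^2$ contain a line. So $G_9$ is a $9$-system and
$\tau(10)\le\tau(9)\le1/9$.

Now let $t\ge11$ and $s=t-8$. There is an $s$-system on $(s-2)k$ vertices with
maximum codegree at most $(1+o(1))k$. For $s=3$ the complete hypergraph will do, and
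for $s\ge4$ we use~\eqref{eq:known} and~\eqref{eq:tau}. Its disjoint union with $G_9$
has $(t-1)k$ vertices and maximum codegree at most $(1+o(1))k$. A set spanning no
edge of the union has at most $8+(s-1)=t-1$ vertices. Therefore
$\tau(t)\le1/(t-1)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Random pair constructions}
All our constructions fit into the following framework.

\begin{dfn}
A \emph{pair construction} on a set $V$ consists of independent random variables
$\xi_{uv}$ with finite ranges, one for each pair $uv$ of $V$, and a random
hypergraph~$G$ on $V$ such that every event $uvw\in E(G)$ is determined by
$\xi_{uv}$, $\xi_{uw}$, and $\xi_{vw}$. The \emph{loads} of a pair $uv$ are the
conditional expectations
\[
  \mathbb E\bigl[d_G(u,v)\,\big|\,\xi_{uv}=x\bigr]\,,
\]
where $x$ ranges over the values taken by $\xi_{uv}$ with positive probability.
\end{dfn}

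The distribution of $\xi_{uv}$ may depend on the pair, and the rule for edges may
depend on the triple. Below $\xi_{uv}$ is a colour or an orientation, and for many
pairs it is constant.

\begin{lemma}\label{lem:load}
Let $t\ge4$ and $p,C\ge0$. Suppose that for infinitely many $n$ there is a pair
construction on $n$ vertices such that every outcome is a $t$-system and all loads
are at most $pn+C$. Then $\tau(t)\le p$.
\end{lemma}

\begin{proof}
Fix a pair $uv$ and condition on $\xi_{uv}$. The $n-2$ events $uvw\in E(G)$ now
depend on disjoint sets of variables, so they are independent. By Hoeffding's
inequality~\cite{Hoeffding},
\[
  \mathbb P\bigl(d_G(u,v)>pn+C+n^{2/3}\bigr)\le\exp(-2n^{1/3})\,.
\]
For large $n$ a union bound over all pairs yields an outcome with
$\Delta_2(G)\le pn+C+n^{2/3}$, and the lemma follows from~\eqref{eq:tau}.
\end{proof}

\subsection{Blue transversals}
To verify that our hypergraphs are $t$-systems we shall select one vertex from each
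of several small sets, in such a way that all selected pairs are blue. The first
lemma does this for unipolar bicolourings. Its case $r=2$ shows that they contain no
pentagon.

\begin{lemma}\label{lem:unipolar}
Let $r\ge2$ and consider a unipolar bicolouring with centre $Z$. Suppose that a set
$U$ of $2r+1$ vertices contains no red triangle and meets at most $r$ classes. Then
there are a vertex $z\in U\cap Z$ and vertices $v_1,\dots,v_r\in U$ from $r$ distinct
classes such that all pairs among $z,v_1,\dots,v_r$ are blue.
\end{lemma}

\begin{proof}
Since there is no red triangle, $U$ has at most two vertices in $Z$ and at most two
in each class. As $|U|=2r+1$, only two distributions are possible. Either
$|U\cap Z|=1$ and $U$ has two vertices in each of $r$ classes, or $|U\cap Z|=2$ and
$U$ has two vertices in each of $r-1$ classes and a single vertex $v$ in one further
class.

In the first case let $z$ be the vertex of $U\cap Z$. In the second case $v$ does not
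form a red triangle with $U\cap Z$, so we can choose $z\in U\cap Z$ such that $zv$ is
blue. In both cases every class containing two vertices of $U$ contains one that is
joined to $z$ in blue, for otherwise there would be a red triangle. Thus $z$ has a
blue neighbour in $U$ in each of $r$ classes. The pairs between these neighbours are
blue by Definition~\ref{dfn:unipolar}.
\end{proof}

The second lemma is an elementary relative of Haxell's theorem on independent
transversals~\cite{Haxell}.

\begin{lemma}\label{lem:matching}
Consider a bicolouring whose red pairs form a matching. Let $P_1,\dots,P_r$ be
disjoint nonempty sets of vertices, at most one of which is a singleton. Then there
are vertices $v_i\in P_i$ such that all pairs among $v_1,\dots,v_r$ are blue.
\end{lemma}

\begin{proof}
We argue by induction on $r$, the case $r=1$ being trivial. Assume that $P_1$ is a
smallest set, so that all other sets have at least two elements. Pick $v_1\in P_1$
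and delete its red neighbour, if there is one, from $P_2\cup\dots\cup P_r$. The
resulting $r-1$ sets are nonempty and at most one of them is a singleton. So the
induction hypothesis provides $v_2,\dots,v_r$.
\end{proof}

\section{Cliques on five vertices}\label{sec:five}

In this section we analyse Example~\ref{ex:five}.

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Consider the random bicolouring from Example~\ref{ex:five}. It has $n=10k$ vertices
and is unipolar with centre $Z$ and classes $V_1$, $V_2$, $V_3$. Let $G$ be the
hypergraph of its monochromatic triangles.

Assume that a set $U$ of five vertices spans no edge of $G$. Then $U$ meets at most
two classes, since three vertices from distinct classes form a blue triangle. Moreover,
$U$ contains no red triangle. But now Lemma~\ref{lem:unipolar} with $r=2$ yields a
blue triangle in $U$, which is a contradiction. Hence every outcome is a $5$-system.

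The codegree of a pair in $G$ is the number of vertices joined to both of its ends in
the colour of the pair. The following table lists all types of pairs, with upper bounds
on the expected number of such vertices outside and inside $Z$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
\text{pair}&\text{colour}&\text{outside }Z&\text{inside }Z&\text{total}\\\hline
\text{inside a class}&\text{red}&3k&k/4&13k/4\\
\text{between two classes}&\text{blue}&3k&k/4&13k/4\\
\text{inside }Z&\text{red}&9k/4&k&13k/4\\
\text{between $Z$ and a class}&\text{red}&3k/2&k/2&2k\\
\text{between $Z$ and a class}&\text{blue}&6k/2&0&3k
\end{array}
\]
All loads are at most $13k/4=13n/40$, and Lemma~\ref{lem:load} completes the proof.
\end{proof}

\section{Cliques on seven vertices}\label{sec:seven}

To apply Lemma~\ref{lem:unipolar} with $r=3$ we need a hypergraph on five classes in
which every pair forms an edge with about one fifth of the vertices and every set
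meeting four classes contains an edge. We obtain it by ordering the vertices. We then
add a centre, each of whose vertices treats three of the five classes as in
Example~\ref{ex:five}.

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
Let $W=\{1,\dots,165k\}$. For $i\in\ZZ/5\ZZ$ let $V_i$ be the set of elements of $W$
congruent to $i$ modulo $5$, so that $|V_i|=33k$. For each of the ten three-element
sets $T\subseteq\ZZ/5\ZZ$ take a set $Z_T$ of $k$ new vertices, and let $Z$ be the
union of these sets. Altogether there are $n=175k$ vertices.

We define a unipolar bicolouring with centre $Z$ and classes $V_i$. A pair $zv$ with
$z\in Z_T$ and $v\in V_i$ is coloured by an independent fair coin if $i\in T$, and it
is blue if $i\notin T$. The edges of $G$ are
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} the triples $u<v<w$ in $W$ with $v+w\equiv2u\pmod5$,
\item\label{it:b} the red triangles, and
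\item\label{it:c} the blue triangles $zuv$ with $z\in Z_T$, $u\in V_i$, $v\in V_j$
such that $\{i,j\}$ is either contained in~$T$ or disjoint from $T$.
\end{enumerate}

\begin{clm}\label{clm:seven-system}
Every outcome is a $7$-system.
\end{clm}

\begin{proof}
Assume that a set $U$ of seven vertices spans no edge. By~\ref{it:b} it contains no
red triangle, and in particular it meets $W$. Let $u=\min(U\cap W)$. By~\ref{it:a}
the set $U$ misses one of the classes $V_{u+1}$, $V_{u-1}$ and one of the classes
$V_{u+2}$, $V_{u-2}$. So it meets at most three classes.

Lemma~\ref{lem:unipolar} with $r=3$ yields a vertex $z\in U\cap Z$ and three vertices
of $U$ from distinct classes such that all pairs among these four vertices are blue.
Let $z\in Z_T$. Two of the three indices of these classes are both in $T$ or both
outside $T$. The corresponding vertices form an edge of type~\ref{it:c} with $z$,
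which is a contradiction.
\end{proof}

\begin{clm}\label{clm:seven-load}
All loads are at most $139k/4+2$.
\end{clm}

\begin{proof}
Red triangles in $W$ lie in a single class, so all edges inside $W$ are of
type~\ref{it:a}. Consider a pair $u<v$ in $W$. A vertex $w<u$ completes it to such an
edge if and only if $2w\equiv u+v\pmod5$. A vertex $w>u$ other than $v$ does so if
and only if $w\equiv2u-v\pmod5$. In each of these two intervals one residue is
prescribed, and hence $uv$ lies in at most $33k+2$ edges inside $W$.

If $u,v\in V_i$, then the further edges through $uv$ are red triangles. Six sets $T$
contain~$i$, so the expected number of these edges is $6k/4$. If $u\in V_i$ and
$v\in V_j$ with $i\ne j$, then the further edges are of type~\ref{it:c}. Three sets
$T$ contain $\{i,j\}$ and one is disjoint from it, so their expected number is
$3k/4+k$. In both cases the load is at most $33k+2+7k/4=139k/4+2$.

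A pair inside $Z$ lies only in edges of type~\ref{it:b}. At most three classes can
contain common red neighbours of its vertices, so its load is at most
$10k+3\cdot33k/4=139k/4$.

Finally, let $z\in Z_T$ and $v\in V_i$. If $zv$ is red, then the third vertex of any
edge through $zv$ is in $Z\cup V_i$, and the load is at most $(10k+33k)/2$. If $zv$
is blue, then only edges of type~\ref{it:c} occur. For $i\in T$ the two other classes
indexed by $T$ contribute $33k/2$ each. For $i\notin T$ the one other class not
indexed by $T$ contributes $33k$. Either way the load is $33k$.
\end{proof}

Since $139k/4=139n/700$, the proposition follows from Claims~\ref{clm:seven-system}
and~\ref{clm:seven-load} and Lemma~\ref{lem:load}.
\end{proof}

\section{Cliques on eight vertices}\label{sec:eight}

\subsection{Plan}
We divide the vertices into four groups and each group into three classes. Inside
every group we place Tur\'an's classical $4$-system. Across the groups we use four
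linear forms, taken from the ternary tetracode, to ensure that every set meeting all
groups contains an edge. The result is an $8$-system with maximum codegree $n/6$.

To go below $n/6$ we colour a small proportion $\sigma$ of certain pairs red and
delete some edges containing a red pair. In exchange we add all triples with two red
pairs, which costs a blue pair only $O(\sigma^2n)$. Then the red pairs in any set
spanning no edge form a matching, and Lemma~\ref{lem:matching} lets us avoid them.
Two further types of edges deal with the configurations where this lemma does not
suffice.

\subsection{The construction}
Take disjoint \emph{classes} $V_i^a$ of size $k$ for $i\in\{0,1,2,3\}$ and
$a\in\FF_3$, so that $n=12k$. We call $V_i=V_i^0\cup V_i^1\cup V_i^2$ a \emph{group}
and say that the vertices of $V_i^a$ have \emph{label} $a$. Consider the linear forms
\[
  \ell_0=a_1+a_2+a_3\,,\quad
  \ell_1=a_0+a_2-a_3\,,\quad
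  \ell_2=a_0+a_3-a_1\,,\quad
  \ell_3=a_0+a_1-a_2
\]
over $\FF_3$. The form $\ell_h$ involves exactly the variables $a_i$ with $i\ne h$.
A triple with one vertex in each group other than $V_h$ is called \emph{null} if
$\ell_h$ vanishes when every $a_i$ is replaced by the label of the vertex in $V_i$.

\begin{lemma}\label{lem:null}
Each of the following sets contains a null triple.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:null1} Four vertices from four distinct groups.
\item\label{it:null2} Two vertices with distinct labels from one group, two vertices
with distinct labels from a second group, and one vertex from a third group.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell_2=\ell_1-\ell_0$ and $\ell_3=\ell_1+\ell_0$. If neither $\ell_0$ nor
$\ell_1$ vanishes at some point, then their values are equal or opposite, and so
$\ell_2$ or $\ell_3$ vanishes there. This proves~\ref{it:null1}.

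If $A,B\subseteq\FF_3$ have two elements each and $c\in\FF_3$, then $A$ and $c-B$
intersect. Thus $A+B=\FF_3$. Since the three coefficients of the relevant form are
nonzero, this implies~\ref{it:null2}.
\end{proof}

A pair is \emph{eligible} if it joins two distinct classes of the same group, or if
exactly one of its vertices is in $V_0$. Set $\sigma=1/50$ and colour every eligible
pair red with probability~$\sigma$. All pairs not coloured red are blue. In addition,
orient every pair inside a class by a fair coin. All these choices are independent.
The edges of $G$ are
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{it:A} the triples inside a class,
\item\label{it:B} the triples $uu'v$ with $u,u'\in V_i^a$ and $v\in V_i^{a+1}$ such
that $uu'$ is oriented from $u$ to $u'$ and $uv$ is blue,
\item\label{it:C} the null triples all of whose pairs are blue,
\item\label{it:D} the triples containing at least two red pairs,
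\item\label{it:E} the triples that meet all three classes of a group and contain a red
pair, and
\item\label{it:F} the triples $uvw$ with $u\in V_i^a$, $v\in V_i^{a+1}$, $i\ne0$, and
$w\in V_0$ such that $uw$ is red.
\end{enumerate}
This is a pair construction. We check the two hypotheses of Lemma~\ref{lem:load} in
turn.

\subsection{Sets of eight vertices}

\begin{lemma}\label{lem:eight-system}
Every outcome is an $8$-system.
\end{lemma}

\begin{proof}
Assume that a set $U$ of eight vertices spans no edge, and write $U_i=U\cap V_i$.
By~\ref{it:A} no class contains three vertices of $U$, and by~\ref{it:D} the red pairs
in $U$ form a matching.

\begin{clm}\label{clm:three}
We have $|U_i|\le3$ for every $i$.
\end{clm}

\begin{proof}
Four vertices of $U_i$ would be distributed over the classes as $2+2$ or as $2+1+1$.
In either case there is a label $a$ such that two of them, say $u$ and $u'$, are in
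$V_i^a$ and at least one is in $V_i^{a+1}$. Let $uu'$ be oriented from $u$ to $u'$.
By~\ref{it:B} all pairs from $u$ to $U\cap V_i^{a+1}$ are red. This gives an edge of
type~\ref{it:D} in the first case and an edge of type~\ref{it:E} in the second case.
\end{proof}

\begin{clm}\label{clm:single}
If $|U_i|=3$, then some vertex $x_i\in U_i$ has a label different from those of the
other two. If, moreover, $i\ne0$, then all pairs from $x_i$ to $U\smallsetminus U_i$
are blue.
\end{clm}

\begin{proof}
The three labels are not all equal, so one of them occurs exactly once. Let
$x_i\in V_i^a$ be the vertex carrying it, and suppose $i\ne0$. The only eligible pairs
leaving $V_i$ go to $V_0$. If $U$ meets $V_i^{a+1}$, then by~\ref{it:F} there is no red
pair from $x_i$ to $U_0$. Otherwise the other two vertices of $U_i$ lie in
$V_i^{a-1}$, and by~\ref{it:B} one of them is joined to $x_i$ in red. As the red pairs
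in $U$ form a matching, $x_i$ has no further red neighbour in $U$.
\end{proof}

\smallskip
\noindent\textit{First case: At most one of the sets $U_i$ has three elements.}

By Claim~\ref{clm:three} the sizes of $U_0,\dots,U_3$ are $2,2,2,2$ or, in some order,
$3,2,2,1$. Lemma~\ref{lem:matching} yields one vertex from each $U_i$ such that all
pairs among these four vertices are blue. By Lemma~\ref{lem:null}\,\ref{it:null1}
three of them form an edge of type~\ref{it:C}, which is a contradiction.

\smallskip
\noindent\textit{Second case: There are distinct $i$, $j$ with $|U_i|=|U_j|=3$.}

Take $x_i$ and $x_j$ from Claim~\ref{clm:single}. The sets
\[
  P_i=U_i\smallsetminus\{x_i\}\,,\qquad
  P_j=U_j\smallsetminus\{x_j\}\,,\qquad
  P=U\smallsetminus(U_i\cup U_j)
\]
have two elements each. We apply Lemma~\ref{lem:matching} to these three sets, together
with the singleton $\{x_0\}$ in case $0\in\{i,j\}$. Let $y_i\in P_i$, $y_j\in P_j$,
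and $v\in P$ be the selected vertices. By this choice and the second part of
Claim~\ref{clm:single}, every pair among $x_i,y_i,x_j,y_j,v$ that joins two distinct
groups is blue. The labels of $x_i$ and $y_i$ differ, and so do those of $x_j$ and
$y_j$. Thus Lemma~\ref{lem:null}\,\ref{it:null2} again yields an edge of
type~\ref{it:C} in $U$.
\end{proof}

\subsection{Codegrees}

\begin{lemma}\label{lem:eight-load}
Blue pairs have load at most $(2-\sigma+11\sigma^2)k$, and red pairs have load at
most $(3/2+22\sigma)k$.
\end{lemma}

\begin{proof}
Every vertex is in at most $11k$ eligible pairs. Hence the edges of type~\ref{it:D}
contribute at most $11\sigma^2k$ to the load of a blue pair and at most $22\sigma k$
to the load of a red pair. It remains to show that the edges not of type~\ref{it:D}
contribute at most $(2-\sigma)k$ and $3k/2$, respectively. There are four kinds of
pairs, and for each of them we list all types of edges that can occur.

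\smallskip
\noindent\textit{Pairs inside a class.}
Such a pair is blue. Whatever its orientation is, type~\ref{it:A} contributes at most
$k$ and type~\ref{it:B} contributes $(1-\sigma)k$.

\smallskip
\noindent\textit{Pairs $uv$ with $u\in V_i^a$ and $v\in V_i^{a+1}$.}
In an edge of type~\ref{it:B} the third vertex $u'$ lies in $V_i^a$. If $uv$ is blue,
then the types~\ref{it:B}, \ref{it:E}, and~\ref{it:F} contribute at most $k$,
$2\sigma k$, and $3\sigma k$, and we have $1+5\sigma\le2-\sigma$.

If $uv$ is red, then an edge of type~\ref{it:B} requires that $uu'$ is oriented from
$u'$ to $u$, so this type contributes at most $k/2$. Type~\ref{it:E} contributes at
most $k$. Every edge of type~\ref{it:F} through $uv$ is also of type~\ref{it:D}.

\smallskip
\noindent\textit{Pairs $uw$ with $u\in V_i^a$, $i\ne0$, and $w\in V_0$.}
In each of the two other groups exactly one class completes $uw$ to null triples, and
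its vertices form eligible pairs with $w$. So if $uw$ is blue, then type~\ref{it:C}
contributes $2(1-\sigma)k$. In this case an edge of type~\ref{it:F} requires a red
neighbour of $w$ in $V_i^{a-1}$, which adds at most $\sigma k$.

If $uw$ is red, then it lies in no edge of type~\ref{it:C}. An edge of type~\ref{it:F}
through $uw$ either is of type~\ref{it:D} or has its third vertex in $V_i^{a+1}$, so
the contribution is at most $k$.

\smallskip
\noindent\textit{Pairs between two of the groups $V_1$, $V_2$, $V_3$.}
Such a pair is blue and only type~\ref{it:C} occurs. The group $V_0$ contributes
$(1-\sigma)^2k\le(1-\sigma)k$ and the remaining group contributes $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eight}]
For $\sigma=1/50$ we have $2-\sigma+11\sigma^2=1.9844$ and $3/2+22\sigma=1.94$. By
Lemma~\ref{lem:eight-load} all loads are therefore at most $1.9844\,k<0.1654\,n$.
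Lemmata~\ref{lem:eight-system} and~\ref{lem:load} now give $\tau(8)\le0.1654$.
\end{proof}

\section{Concluding Remarks}

We end with some comments on the limits of these constructions.

\subsection{Bicolourings without pentagons}
For cliques of order five the known bounds now read
\[
  0.675\le\gamma(K_5^{(3)})\le0.74\,,
\]
and we have no reason to expect that the lower one is sharp.

Blow-ups of finite patterns cannot exceed $2/3$, which explains why we colour pairs
at random. Indeed, suppose that the vertices of $H$ are partitioned into parts of size
at least five and that being an edge depends only on the parts of the three vertices.
Let $N(i,j)$ be the set of indices $h$ for which the triples of pattern $ijh$ are
edges. If $\delta_2(H)>2n/3$, then the parts indexed by any set $N(i,j)$ cover more
than $2n/3$ vertices. Choosing two vertices independently at random, we find indices
$i$ and $j$, possibly equal, with $j\in N(i,i)$ and $i\in N(j,j)$. The three sets
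$N(i,i)$, $N(i,j)$, and $N(j,j)$ have a common element $h$, and five vertices of
pattern $iijjh$ span a clique.

Within the bicoloured setting one is left with a problem on graphs. Let $b(n)$ be the
least integer for which some bicolouring of $n$ vertices has no pentagon and has every
pair in at most $b(n)$ monochromatic triangles. By Goodman's theorem~\cite{Goodman},
at least $(1/4-o(1))\binom n3$ triangles are monochromatic in any bicolouring.
Together with Section~\ref{sec:five} this gives
\[
  \Bigl(\frac14-o(1)\Bigr)n\le b(n)\le\Bigl(\frac{13}{40}+o(1)\Bigr)n\,.
\]
A smaller constant on the right side would improve Theorem~\ref{thm:main}.

\begin{prob}
Find $\liminf_{n\to\infty}b(n)/n$.
\end{prob}

\subsection{Cliques on six vertices}
By Corollary~\ref{cor:main}, equality in~\eqref{eq:known} is possible only for $t=4$,
where it is the conjecture of Czygrinow and Nagle, and for $t=6$. The monochromatic
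triangles of every bicolouring form a $6$-system, and a uniformly random bicolouring
gives a well-known second proof of $\gamma(K_6^{(3)})\ge3/4$ (compare the concluding
remarks of~\cite{BPRRS}). By Goodman's theorem no other bicolouring does better, so
the argument of Section~\ref{sec:five} has no direct analogue for this clique.

\begin{prob}
Is $\gamma(K_6^{(3)})=3/4$?
\end{prob}

\end{document}
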